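# Nonlinear stability of thin-shell wormholes in Einstein-scalar theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study thin-shell wormholes cut from the black holes of Einstein-scalar theory with an exponential potential, in 2+1 and all higher dimensions. The metric, the scalar field and the throat all evolve, subject only to circular or toroidal symmetry. For an arbitrary fluid and scalar coupling at the throat, we prove that a nondegenerate static wormhole is nonlinearly stable if and only if an explicit $2\times2$ matrix is positive definite. We also treat large perturbations: below a mass threshold the solution is global and the throat stays between two barriers. For a family of causal linear fluids the threshold is sharp, and it can exceed the mass of the static wormhole by any factor.

## I. Introduction

The BTZ black hole [1] acquires scalar hair when the cosmological constant is replaced by an exponential potential. These solutions were found by Chan and Mann [2], and they have planar counterparts in every dimension [3,4]. Mazharimousavi, Amirabi and Halilsoy [5] built thin-shell wormholes from the 2+1-dimensional family. They found parameters for which a slightly displaced throat oscillates, gave examples in which it is trapped between two barriers, and conjectured similar behaviour in 3+1 dimensions.

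Their analysis follows Poisson and Visser [6], as do the more general treatments [7,8]: the throat moves while the bulk stays static. In vacuum this is justified by Birkhoff's theorem, but a scalar field can radiate. Tangphati et al. [9] solved the coupled linear radial problem for Einstein-scalar-Gauss-Bonnet wormholes and found growing modes. Ref. [10] evolves a test scalar field without backreaction. The nonlinear results of Refs. [11] concern one dust shell crossing the throat, a system with finitely many degrees of freedom. We know of no earlier nonlinear stability theorem for a thin-shell wormhole coupled to a propagating field.

Here we solve the full initial value problem in the symmetry class of Ref. [5]. The perturbations may differ on the two sides of the throat. We prove confinement for large data (Theorem 1) and a necessary and sufficient condition for nonlinear stability (Theorem 2). With the scalar coupling implicit in Ref. [5], every wormhole found stable there is nonlinearly stable. For other couplings the usual condition $V''>0$ is not sufficient. The results hold in all dimensions, which proves the conjecture of Ref. [5] for toroidal throats.

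The reduced field equations are those of Charmousis [4], written in different variables. Estimates based on the Hawking mass go back to Christodoulou [12] and have been used for symmetric AdS black holes [13]. Our instability proof adapts the classical Lyapunov–Chetaev argument.

Section II reduces the field equations. Section III constructs the wormholes and proves the two theorems, and Sec. IV concludes. The Appendix proves well-posedness.

## II. $(n+2)$-dimensional Einstein-scalar solutions

For $n\ge1$ and $\lambda<0$ we take the action ($8\pi G=1$)

$$S=\frac12\int d^{n+2}x\sqrt{-g}\left(R-\tfrac12\partial_\mu\psi\,\partial^\mu\psi-\lambda e^{-\alpha\psi}\right)\tag{1}$$

and the line element

$$ds^2=g_{ab}\,dx^adx^b+r^2\,(d\theta_1^2+\dots+d\theta_n^2).\tag{2}$$

The $\theta_i$ are periodic, and $g_{ab}$, $r$, $\psi$ depend only on the two coordinates $x^a$. For $n=1$ this is circular symmetry without rotation.

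Let $\rho=r^n$. The angular Einstein equations, the scalar equation and the Einstein equations along a radial null vector $l$ read

$$\Box\rho=-\lambda\rho e^{-\alpha\psi},\qquad \nabla^a(\rho\nabla_a\psi)=-\alpha\lambda\rho e^{-\alpha\psi},\qquad \rho_{;ll}-\Big(1-\frac1n\Big)\frac{\rho_{,l}^2}{\rho}=-\frac\rho2\psi_{,l}^2 .\tag{3}$$

The remaining Einstein equation follows from the Bianchi identity wherever $\nabla\rho\neq0$. Define

$$\nu=1+\frac1n-\frac{\alpha^2}{2},\qquad \phi=\psi-\alpha\ln\rho,\qquad g_{ab}=e^{2\chi}\hat g_{ab},\qquad e^{2\chi}=\rho^{2/n-\nu}e^{\alpha\phi}.\tag{4}$$

We assume $\nu>0$, so that $0<\nu\le2$. For $n=1$ this is the range $|\alpha|<2$ of Ref. [5]. Put $W(\rho)=W_1\rho^\nu$ with $W_1=-\lambda/\nu>0$.

From now on $\nabla$ refers to $\hat g$. Equations (3) become

$$\nabla_a\nabla_b\rho=\tfrac12W'\hat g_{ab}-\rho T_{ab},\qquad\nabla^a(\rho\nabla_a\phi)=0,\tag{5}$$

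where $T_{ab}=\frac12\phi_{,a}\phi_{,b}-\frac14\hat g_{ab}(\nabla\phi)^2$. Thus the deviation $\phi$ from the background hair is exactly a massless field.

Let $N=(\nabla\rho)^2$ and define the mass function $m=W-N$. Where $N>0$ we write

$$\hat g=-\frac{c^2}{N}dt^2+\frac{d\rho^2}{N},\qquad\Pi=\phi_t/c,\qquad\Phi=\phi_\rho.\tag{6}$$

Then (5) is equivalent to

$$m_\rho=\tfrac12\rho N(\Pi^2+\Phi^2),\qquad c_\rho=cW'/N,\tag{7}$$

$$m_t=\rho Nc\,\Pi\Phi,\tag{8}$$

$$\Phi_t=(c\Pi)_\rho,\qquad\Pi_t=\rho^{-1}(\rho c\Phi)_\rho.\tag{9}$$

The black holes are given by $\phi=0$, $m=M$, $c=N$. For $n=1$ they have $-g_{tt}=r^{\alpha^2/2}(W-M)$ and $g^{rr}=r^{-\alpha^2/2}(W-M)$, as in Ref. [5]. For $\nu>1$ light reaches infinity in finite time, as in AdS, and finite energy will force it to be reflected there.

## III. Thin-shell wormholes

**Junction conditions.** We join two regions $\rho\ge a(t)$, labelled $\pm$, along their boundaries. The throat carries a perfect fluid whose action is minus the integral of its energy density $\sigma$ over the shell. The particle density is proportional to $1/\rho$, so $\sigma$ is a function of $(\rho,\psi)$, which we take to be smooth and otherwise arbitrary. The pressure is $p=-\partial_\rho(\rho\sigma)|_\psi$.

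Let $e_\pm$ be the unit normal pointing into side $\pm$, and $K_\pm$ the acceleration of the throat along it. In the physical metric, the Israel conditions [14] and the scalar junction condition are

$$\sigma=-\sum_\pm\frac{e_\pm(\rho)}\rho,\qquad p=\sum_\pm\Big[K_\pm+\Big(1-\frac1n\Big)\frac{e_\pm(\rho)}{\rho}\Big],\qquad\sum_\pm e_\pm(\psi)=2\sigma_\psi .\tag{10}$$

To pass to $\hat g$, replace $e_\pm$ by $e^{-\chi}e_\pm$ and $K_\pm$ by $e^{-\chi}(K_\pm+e_\pm(\chi))$. Let $q$ be the value of $\phi$ at the throat, and set

$$k_\pm=e_\pm(\rho),\qquad d_\pm=e_\pm(\phi),\qquad\mu(a,q)=-\rho\,\sigma e^\chi .$$

Then (10) becomes

$$k_++k_-=\mu,\qquad K_++K_-=\mu_a,\qquad a(d_++d_-)=-2\mu_q.\tag{11}$$

On both sides we choose $t$ to be the $\hat g$-proper time of the throat, and we write $s=\dot a$. At the throat,

$$c_\pm=k_\pm,\qquad k_\pm^2=N_\pm+s^2,\qquad\dot q=k_\pm\Pi_\pm+s\Phi_\pm,\qquad d_\pm=s\Pi_\pm+k_\pm\Phi_\pm.\tag{12}$$

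Projecting (5) on the velocity and the normal gives

$$\dot s=K_\pm k_\pm-\tfrac12W'-\tfrac a4(\dot q^2+d_\pm^2),\qquad\dot k_\pm=K_\pm s-\tfrac a2\dot q\,d_\pm.\tag{13}$$

The bulk can remain static only if $\mu_q(a,0)=0$ along the motion. Chamblin and Reall [3] found the corresponding restriction for domain walls. We do not impose it.

**Initial data.** A state consists of $X=(a,s,k_+,k_-,q)$ and, on each side, the field $u=(u_1,u_2)=W\,(\Pi,\Phi)$. The metric is then determined by (7) and (12). With $\partial_y=W\partial_\rho$ and $h=W/\rho$, define

$$\|u\|^2=\int_a^\infty|u|^2\,\frac{\rho\,d\rho}{W},\qquad\mathcal Au=(\partial_yu_2+hu_2,\ \partial_yu_1),\qquad\|u\|_Y=\|u\|+\|\mathcal Au\|.\tag{14}$$

The first of these is the energy norm. We call data *admissible* if:

- $X$ lies in the open set $\mathcal X$ where $a>0$, $k_\pm>|s|$ and $\mu$ is defined;
- $\|u_\pm\|_Y<\infty$, and $\phi\to0$ at both infinities;
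- the first and third conditions in (11) hold, and the two values of $\dot q$ in (12) agree.

Apart from these finitely many conditions the scalar profiles are free. By a solution we mean one with $X\in C^1$ and with $u_\pm$ continuous in $t$ in $\|\cdot\|$ and locally bounded in $\|\cdot\|_Y$. The Appendix proves the following.

**Proposition.** *Admissible data have a unique maximal solution. It has $N>0$, the masses $M_\pm=\lim_{\rho\to\infty}m_\pm$ are constant, and $\phi\to0$ at infinity. The solution can be continued as long as $X$ stays in a compact subset of $\mathcal X$ and $\|u_\pm\|$ stays bounded.*

**Confinement.** Suppose that $W(a)>M_\pm$, and define

$$I_\pm(a)=\int_a^\infty\frac{d\rho}{\rho\,(W-M_\pm)},\qquad F(a,q)=\sum_\pm\sqrt{W(a)-M_\pm+\frac{q^2}{2I_\pm(a)}}-\mu(a,q).\tag{15}$$

By (7), $m$ increases outwards, so $N\ge W-M_\pm$. Since $q=-\int_a^\infty\Phi\,d\rho$, the Cauchy–Schwarz inequality gives

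$$E_\pm:=M_\pm-m_\pm(a)=\frac12\int_a^\infty\rho N(\Pi^2+\Phi^2)\,d\rho\ \ge\ \frac{q^2}{2I_\pm}.\tag{16}$$

The first junction condition reads $\mu=\sum_\pm\sqrt{W(a)-M_\pm+E_\pm+s^2}$, and each root is less than $\mu$. Subtracting the roots in (15), we obtain

$$F(a,q)+\frac1{2\mu}\Big[2s^2+\sum_\pm\Big(E_\pm-\frac{q^2}{2I_\pm}\Big)\Big]\le0.\tag{17}$$

This inequality replaces the equation $\dot a^2+V=0$ of the static-bulk approach.

**Theorem 1.** *Let admissible data have masses $M_\pm$. Let $\Omega$ be a bounded open set containing $(a(0),q(0))$. Suppose that on its closure $a>0$, $\mu$ is defined and $W(a)>M_\pm$, and that $F>0$ on $\partial\Omega$. Then the solution exists for all $t\in\mathbb R$, $(a,q)$ stays in $\Omega$, and the wormhole is traversable at all times.*

*Proof.* By (17), $F\le0$ along the motion, so $(a,q)$ cannot reach $\partial\Omega$. On $\overline\Omega$ the quantity $k_\pm^2-s^2\ge W(a)-M_\pm$ has a positive lower bound, and $k_\pm<\mu$ is bounded. Hence $X$ stays in a compact subset of $\mathcal X$.

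Consequently $E_\pm=M_\pm-W(a)+k_\pm^2-s^2$ is bounded. The ratio $N/W\ge1-M_\pm/W$ also has a positive lower bound, so (16) bounds $\|u_\pm\|$. The Proposition gives global existence. Since $\chi$ is bounded at the throat, the physical proper time also covers $\mathbb R$.

Radial light rays obey $d\rho/dt=\pm c$, and $c-|s|\ge k_\pm-|s|$ has a positive lower bound. Every ingoing ray therefore crosses the throat and escapes to infinity on the other side. ∎

Now suppose that $\mu=\mu(a)$, and put $U=W-\mu^2/4$. Motions with $\phi\equiv0$ and equal masses obey $s^2+U(a)=M$.

**Corollary.** *If $\mu=\mu(a)$, all admissible data with*

$$a_1<a(0)<a_2,\qquad\max M_\pm<\min\{U(a_1),U(a_2)\}$$

*give global traversable wormholes with $a_1<a(t)<a_2$.*

*Proof.* Take $\Omega=(a_1,a_2)\times(-L,L)$. On its closure $W(a)\ge U(a_1)>M_\pm$. At $a=a_i$ we have $W-M_\pm>\mu^2/4$, so $F>0$. At $q=\pm L$ we have $F>0$ once $L$ is large. ∎

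For $n=1$, take the density $\sigma(a)$ in Eq. (51) of Ref. [5] and set $\mu=-a^{1+\alpha^2/4}\sigma(a)$. The motions of Ref. [5] are then exact solutions of (5) and (11), and their potential is $V=a^{-\alpha^2/2}(U-M)$. The corollary shows that their barriers also confine the throat in the presence of arbitrary scalar radiation, provided the total masses stay below the barriers.

**A causal linear fluid.** Let $\sigma_1,\sigma_2>0$ and

$$\sigma=e^{-\alpha\psi/2}\big(\sigma_1\rho^{-1-w}-\sigma_2\big),\qquad p=e^{-\alpha\psi/2}\big(w\sigma_1\rho^{-1-w}+\sigma_2\big).\tag{18}$$

The squared sound speed is $w$. Here $\mu=2a^{\nu/2}z$ with $z=\frac12(\sigma_2-\sigma_1a^{-1-w})$, and

$$U=a^\nu(W_1-z^2),\qquad a^{1-\nu}U'=(2+2w-\nu)z^2-(1+w)\sigma_2z+\nu W_1.$$

Choose

$$w>\nu-1,\qquad\frac{\nu(2+2w-\nu)}{(1+w)^2}<\frac{\sigma_2^2}{4W_1}<1 .$$

The interval is nonempty because $(1+w-\nu)^2>0$. The quadratic is positive at $z=0$ and at $z=\sigma_2/2$, has its vertex between them, and has positive discriminant. So $U$ has a maximum $M_*$ at some $a_1$, then a nondegenerate minimum $M_0>0$ at some $a_0>a_1$, and then grows without bound.

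By the corollary, all admissible data with $a(0)>a_1$ and $M_\pm<M_*$ remain traversable forever. The threshold is sharp: for $M$ slightly above $M_*$, the motion with $\phi\equiv0$ that starts inwards from $a_0$ passes $a_1$ and reaches the horizon $W(a)=M$.

As $\sigma_2^2\to4W_1$, the mass $M_*$ has a positive limit, while $a_0\to\infty$ and

$$M_0=\frac{(1+w)\,z\,\sigma_1}{\nu}\,a_0^{\nu-1-w}\to0 .$$

Thus $M_*/M_0$ can be arbitrarily large. A causal fluid, $0\le w\le1$, is allowed for every $\alpha\ne0$ in 2+1 dimensions and for every admitted $\alpha$ in higher dimensions.

**Stability of equilibria.** We return to a general $\mu(a,q)$. A static wormhole with $\phi=0$, $a=a_0$ and $M_\pm=M_0$ has

$$k_0=\sqrt{W(a_0)-M_0}>0,\qquad\mu=2k_0,\qquad\mu_a=W'/k_0,\qquad\mu_q=0.$$

These conditions say that $F$ and its gradient vanish at $(a_0,0)$. With $I_0=I_\pm(a_0)$, the Hessian there is

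$$H=\begin{pmatrix}F_{aa}&F_{aq}\\F_{aq}&F_{qq}\end{pmatrix}=\begin{pmatrix}\dfrac{W''}{k_0}-\dfrac{W'^2}{2k_0^3}-\mu_{aa}&-\mu_{aq}\\[2mm]-\mu_{aq}&\dfrac1{k_0I_0}-\mu_{qq}\end{pmatrix}.\tag{19}$$

Put $x=a-a_0$ and measure the distance from equilibrium by

$$\varepsilon(t)=|x|+|s|+|q|+\sum_\pm\big(|k_\pm-k_0|+\|u_\pm\|\big).$$

**Theorem 2.**

*(a) If $H$ is positive definite, there are $\varepsilon_0,C>0$ such that all admissible data with $\varepsilon(0)\le\varepsilon_0$ give global traversable wormholes with $\varepsilon(t)\le C\varepsilon(0)$ for all $t$.*

*(b) If $H$ has a negative eigenvalue, there is an exponentially growing linear mode. If also $\det H\neq0$, there is $\varepsilon_*>0$ such that admissible data with arbitrarily small $\varepsilon(0)$ reach $\varepsilon(t)\ge\varepsilon_*$ at some $t>0$.*

*Proof of (a).* Initially $|M_\pm-M_0|\le C\varepsilon(0)$ and $E_\pm\le C\varepsilon(0)^2$. The first junction condition then gives $|F(a(0),q(0))|\le C\varepsilon(0)^2$, where $F$ is built with the perturbed masses. The gradient of this $F$ at $(a_0,0)$ is $O(\varepsilon(0))$. Taylor's theorem therefore gives, on a fixed small disc $\Omega$,

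$$F\ge C^{-1}(x^2+q^2)-C\varepsilon(0)^2 .$$

For small $\varepsilon(0)$, Theorem 1 applies. Inequality (17) now bounds $x^2$, $q^2$, $s^2$ and $E_\pm$ by $C\varepsilon(0)^2$. Equations (16) and (12) give the bounds on $\|u_\pm\|$ and $|k_\pm-k_0|$.

*Proof of (b).* We use reflection-symmetric solutions. Let $c_0=(W-M_0)/k_0$. On pairs $\omega=(x,\phi)$, with $\phi$ vanishing at infinity and $q=\phi(a_0)$, define

$$\mathcal Q(\omega)=F_{aa}x^2+2F_{aq}xq-\mu_{qq}q^2+\int_{a_0}^\infty\rho c_0\phi_\rho^2\,d\rho,\qquad\langle\omega,\omega\rangle=\frac{2x^2}{k_0}+\int_{a_0}^\infty\frac{\rho\phi^2}{c_0}d\rho .\tag{20}$$

*Growing modes.* Linearizing (9), (11) and (13) at fixed mass, we find that $e^{\gamma t}(\xi,f)$ is a mode when

$$(\rho c_0f')'=\frac{\gamma^2\rho f}{c_0},\qquad F_{aa}\xi+F_{aq}f(a_0)=-\frac{2\gamma^2\xi}{k_0},\qquad F_{aq}\xi-\mu_{qq}f(a_0)=a_0k_0f'(a_0).\tag{21}$$

Equivalently, $\mathcal Q((\xi,f),\cdot)=-\gamma^2\langle(\xi,f),\cdot\rangle$.

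Let $\Lambda(\gamma)$ be the minimum of $\int\rho\,(c_0f'^2+\gamma^2f^2/c_0)\,d\rho$ over functions with $f(a_0)=1$ and $f(\infty)=0$. It is increasing and concave in $\gamma^2$. It tends to $\Lambda(0)=1/(k_0I_0)$ as $\gamma\to0$, as compactly supported test functions show. It tends to infinity with $\gamma$, by the trace inequality.

The minimizer solves the first equation in (21) and has $a_0k_0f'(a_0)=-\Lambda$. Hence (21) has a solution when

$$H+\operatorname{diag}\big(2\gamma^2/k_0,\ \Lambda(\gamma)-\Lambda(0)\big)$$

is singular. Each negative eigenvalue of $H$ crosses zero as $\gamma$ increases. We thus obtain one growing mode $\omega_i$ for each negative eigenvalue. The modes can be taken orthogonal for $\langle\cdot,\cdot\rangle$, so $\mathcal Q$ is negative definite on their span.

*Coercivity.* Split $\phi$ into $q$ times the minimizer for $\gamma=0$ and a part vanishing at $a_0$. This writes $\mathcal Q$ as the direct sum of $H$ and a coercive form. If $\det H\ne0$, then $\mathcal Q$ is boundedly invertible and its index equals the number of modes $\omega_i$. It is therefore coercive on their $\mathcal Q$-orthogonal complement, which gives

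$$x^2+\int\rho W\phi_\rho^2\,d\rho\le C\mathcal Q(\omega)+C'\sum_i\mathcal Q(\omega,\omega_i)^2.\tag{22}$$

For a nonlinear state we define $\omega$ by moving the endpoint $a$ to $a_0$ with a compactly supported diffeomorphism that is $O(|x|)$-close to the identity. Expanding $\mu=2\sqrt{W(a)-M+E+s^2}$ gives

$$\frac{2(M-M_0)}{k_0}=\mathcal Q(\omega)+\frac{2s^2}{k_0}+\int\rho c_0\Pi^2d\rho+O(\varepsilon^3).\tag{23}$$

*Small solutions with $M\le M_0$ are static.* Suppose that such a solution has $\bar\varepsilon=\sup_{t\in\mathbb R}\varepsilon(t)$ small. For each mode $(\xi,f)$, extend $f$ slightly below $a_0$ by (21), and set

$$G_1=F_{aa}\xi x+F_{aq}\big(\xi q+f(a_0)x\big)-\mu_{qq}f(a_0)q+\int_a^\infty\rho c_0f'\Phi\,d\rho,\qquad G_2=\frac{2\xi s}{k_0}+\int_a^\infty\rho f\Pi\,d\rho.$$

Then $G_1=\mathcal Q(\omega,\omega_i)+O(\varepsilon^2)$. Differentiate in $t$, use (9) and integrate by parts. The terms at infinity vanish by (A1) of the Appendix. At the throat we have

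$$a\,d_\pm=-\mu_q,\qquad 2\dot s/k_0=-F_{aa}x-F_{aq}q+O(\varepsilon^2+|u(a)|^2),$$

and in the bulk $c/c_0=1+O(\varepsilon)$. With (21) we find

$$\dot G_1=-\gamma^2G_2+O(\varepsilon^2+|u(a)|^2),\qquad\dot G_2=-G_1+O(\varepsilon^2+|u(a)|^2).$$

By (A5), the error terms have integral $O(\bar\varepsilon^2)$ over every unit time interval. The combinations $G_1\mp\gamma G_2$ evolve with rates $\pm\gamma$ and are bounded on $\mathbb R$. Integrating from $t=\pm\infty$ gives $G_1=O(\bar\varepsilon^2)$.

Equations (22) and (23), with $M\le M_0$, now yield $\bar\varepsilon^2\le C\bar\varepsilon^3$. So either $\bar\varepsilon=0$, or $\bar\varepsilon$ exceeds a fixed $\varepsilon_*>0$.

*Escaping data.* Take $s=0$, $\Pi=0$, $x=\eta\xi$ and $\phi=\eta f$ with $\eta$ small, and put $k_\pm=\mu/2$. By (21), a compactly supported correction of $\phi$ of size $O(\eta^2)$ makes the third junction condition exact. These data are admissible, and (23) gives $M<M_0$.

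By uniqueness the solution is symmetric under reflection and under $t\to-t$. If $\varepsilon(t)<\varepsilon_*$ for all positive times of existence, the Proposition would make it global with $0<\bar\varepsilon\le\varepsilon_*$. This is impossible. ∎

The entry $F_{aa}$ is a positive multiple of the usual $V''(a_0)$. If $\mu=\mu(a)$, then $F_{aq}=0$ and $F_{qq}>0$, so $V''(a_0)>0$ implies nonlinear stability. This covers all the stability regions of Ref. [5] and the equilibria $a_0$ of (18).

In general, however, $V''(a_0)>0$ is not enough. Adding a large multiple of $q^2$ to $\mu$ changes neither $V$ nor any motion with a static bulk, but it makes $F_{qq}$ negative and the wormhole unstable.

## IV. Conclusion

With the scalar field and its backreaction included exactly, the stability of these wormholes is governed by the single function $F$ of Eq. (15). Its barriers confine the throat for large data, and its Hessian decides the nonlinear stability of every nondegenerate equilibrium. Stable wormholes supported by a causal fluid exist in 2+1, 3+1 and all higher dimensions.

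The case of a degenerate Hessian is not fully decided, and we have not treated spherical throats. All perturbations considered here preserve the form (2). This is a real restriction, since thin shells and gravitational walls can be unstable to nonradial perturbations [15], and we make no claim about those.

## Appendix: Proof of the Proposition

Norms are summed over the two sides, and we write $v=\mathcal Au$. It suffices to consider $t\ge0$.

**1. A pointwise bound.** If $\|u\|_Y<\infty$, then

$$\lim_{\rho\to\infty}\rho|u|^2=0,\qquad\sup\rho|u|^2\le C\|u\|\,\|u\|_Y.\tag{A1}$$

To see this, note that

$$(\rho u_1^2)_\rho=2\rho u_1v_2/W+u_1^2,\qquad(\rho u_2^2)_\rho=2\rho u_2v_1/W-u_2^2 .$$

The first term on each right side has integral at most $2\|u\|\|v\|$. The second identity then gives $\int u_2^2\,d\rho<\infty$.

The same holds for $u_1$, because $\rho u_1^2$ is bounded along some sequence $\rho\to\infty$. For $\nu\le1$ this follows from $\|u\|<\infty$. For $\nu>1$, $u_1$ has a limit, which vanishes because $\nu\le2$ and $\|u\|<\infty$. Integrating $\partial_yu_1=v_2$ then gives $|u_1|\le C\|v\|\rho^{-\nu/2}$.

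So both $\rho u_i^2$ have limits, and these are zero. For the supremum, integrate the first identity inwards and the second outwards, and use the Sobolev inequality on $[a,a+1]$.

**2. The reduced system.** Given $X$ and $u$, Eqs. (7) and (12) are solved by

$$\delta=\frac12\int_a^\rho|u|^2\frac{\rho\,d\rho}{W^2},\qquad e^\delta m=m(a)+\frac12\int_a^\rho e^\delta|u|^2\frac{\rho\,d\rho}W,\qquad c=\kappa e^\delta N,$$

with $\kappa=k/(k^2-s^2)$. Thus $m$ has a finite limit. Also $c_\rho=\kappa e^\delta W'>0$, so $c\ge k$ and $N>0$. The function $b=c/W$ satisfies

$$b_y=\nu\kappa e^\delta m/\rho,\qquad b_{yy}=-hb_y+\tfrac12\nu\kappa e^\delta|u|^2.\tag{A2}$$

Let $X$ lie in a compact subset of $\mathcal X$ and let $\|u\|$ be bounded. Then $b$, $1/b$ and $\rho b_y$ are bounded, and so is $hb_y$ since $\nu\le2$. Moreover $|b_{yy}|\le C(1+|u|^2)$, and $b$, $b_y$ depend on $(X,u)$ in a Lipschitz way, uniformly in $\rho$.

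Put $P=u_1+u_2$ and $Q=u_1-u_2$. Equation (9), the continuity of $\dot q$ and the third junction condition become

$$u_t=\mathcal A(bu),\qquad Q_\pm=\beta_\pm P_\mp+j_\pm\quad\text{at }\rho=a,\tag{A3}$$

where

$$\beta_\pm=\frac{k_\mp+s}{k_\pm-s},\qquad j_\pm=\frac{2W(a)\mu_q}{a(k_\pm-s)}.$$

Solve (13) and $K_++K_-=\mu_a$ for $\dot s$ and $\dot k_\pm$, and take for $\dot q$ the mean of its two values in (12). This gives

$$\dot X=\mathcal F\big(X,u_+(a),u_-(a)\big),\tag{A4}$$

with $\mathcal F$ smooth in $X$ and at most quadratic in the boundary values.

**3. Linear estimates.** Regard $X$ and $b$ as given, with the bounds above. Consider (A3) with an added source $S$ and an arbitrary $j$.

Let $\theta(\rho)\ge1$ equal a large constant $\Theta$ on the range of $a$, and equal 1 for large $\rho$. Then

$$\partial_t\big[\rho(\theta P^2+Q^2)\big]=\partial_y\big[\rho b(\theta P^2-Q^2)\big]+O\big(\rho|u|^2+\rho|u||S|\big).$$

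Integrate with respect to $dy=d\rho/W$. The flux at infinity vanishes by (A1). For large $\Theta$, the moving throat contributes

$$-\frac a{W(a)}\sum_\pm\big[\Theta(k_\pm+s)P_\pm^2-(k_\pm-s)Q_\pm^2\big]\le-C_0^{-1}|u(a)|^2+C_0|j|^2 .$$

Here and below $C_0$ depends only on the compact set containing $X$. Gronwall's inequality gives

$$\|u(t)\|^2+\int_0^t|u(a)|^2\le\mathcal E(t):=C_0e^{Ct}\Big[\|u(0)\|^2+\int_0^t\big(|j|^2+\|S\|^2\big)\Big].\tag{A5}$$

Now let $S=0$, and write $J(u_1,u_2)=(u_2,u_1)$. Then $u_t=bv+b_yJu$, and

$$v_t=\mathcal A(bv)+b_{yy}u+b_yJv+hb_y(u_1,-u_2).$$

Along the throat, with $v_P=v_1+v_2$ and $v_Q=v_1-v_2$,

$$\dot P=(k+s)v_P/W+O(|u|),\qquad\dot Q=(k-s)v_Q/W+O(|u|).$$

Differentiating the boundary condition therefore gives

$$v_{Q\pm}=\beta_\pm^2v_{P\mp}+O\big((1+|\dot\beta|)|u|+|\dot j|\big).$$

The same energy argument yields

$$\|v(t)\|^2\le C_0e^{Ct}\Big[\|v(0)\|^2+C\int_0^t\Big((1+\sup|b_{yy}|^2)\,\mathcal E+(1+|\dot\beta|^2)|u(a)|^2+|\dot j|^2\Big)\Big].\tag{A6}$$

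To construct the linear solution and justify (A6), first work on $a\le\rho\le R$ with $P(t,R)=P(0,R)$. The principal part is diagonal in $P,Q$, the speed $c$ has a Lipschitz $\rho$-derivative, and both boundaries are noncharacteristic. The data satisfy the boundary conditions at $t=0$. Integration along characteristics therefore gives a solution that is $H^1$ in $\rho$, and $v$ solves its equation along the same curves.

At $\rho=R$ we have $bv_P=-b_yP$. The incoming flux there, for both $u$ and $v$, is thus at most $CR|u(0,R)|^2$, which tends to zero by (A1). So (A5) and (A6) hold up to errors that vanish as $R\to\infty$. A subsequence converges locally uniformly to a solution satisfying (A6), and this solution is unique by (A5).

**4. Local existence and uniqueness.** Pull all functions back to a fixed half-line by

$$\rho=\bar\rho+(a(t)-a(0))\,\zeta(\bar\rho),$$

where $\zeta$ is a smooth cutoff equal to 1 near $a(0)$.

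Let $\bar u$ be continuous on $[0,T]$ in the energy norm, with $\|\bar u\|_Y\le L$. Solve (A4) with the boundary values of $\bar u$, define $b$ from $(X,\bar u)$, and solve the linear problem (A3) for $u$.

For small $T$, $X$ stays in a fixed compact neighbourhood of $X(0)$. By (A1), the quantities $\dot\beta$, $\dot j$ and $b_{yy}$ are bounded in terms of $L$, and $|u(a)|\le C\|u\|_Y$. Choose $L$ large compared with $1+\|u(0)\|_Y$ and then $T$ small. Estimates (A5) and (A6) give $\|u\|_Y\le L$.

Define the distance $\Delta$ between two inputs by

$$\Delta^2=\sup_t\|\bar u-\bar u'\|^2+\int_0^T|\bar u(a)-\bar u'(a)|^2dt.$$

The set of inputs is complete for this distance, by weak compactness and (A1). From (A4) and step 2,

$$|X-X'|\le C\sqrt T\,\Delta,\qquad|b-b'|+|b_y-b_y'|\le C\Delta .$$

The difference $u-u'$ solves the linear problem with zero data, with $|j|\le C|X-X'|$, and with source

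$$S=(b-b')\mathcal Au'+(b_y-b'_y)Ju'+S_\zeta.$$

The term $S_\zeta$ comes from the change of variables. It is compactly supported and bounded by $C|X-X'|(|u'|+|u'_\rho|)$. Hence $\|S\|\le C\Delta$, and by (A5) the outputs are at distance at most $C\sqrt T\,\Delta$.

For small $T$ the map is therefore a contraction. The same estimate proves uniqueness. The time $T$ depends only on a compact set containing $X(0)$ and a bound for $\|u(0)\|_Y$.

**5. The remaining equations.** By (13) and the second and third conditions in (11),

$$\frac{d}{dt}(k_++k_-)=\mu_as+\mu_q\dot q=\dot\mu .$$

So the first junction condition is preserved.

To obtain (8), put $\Gamma=\ln(c/N)$ and $Z=N_t/N+\rho c\Pi\Phi$. Equations (7) and (9) give

$$c_{t\rho}=c_\rho\Gamma_t,\qquad\Gamma_{t\rho}=(\rho c\Pi\Phi)_\rho+\rho c_\rho\Pi\Phi .$$

It follows that $cZ=c_t-c\Gamma_t+\rho c^2\Pi\Phi$ is independent of $\rho$. At the throat, (12) and (13) give

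$$\frac d{dt}(k^2-s^2)=sW'-\tfrac12asN(\Pi^2+\Phi^2)-aNk\Pi\Phi=sN_\rho-aNk\Pi\Phi .$$

Hence $Z=0$ there, and so everywhere. This proves (8), and with it (5). Comparison with (13) then shows that the $K_\pm$ used in (A4) are the actual accelerations of the throat. The metric is $C^1$ on each side with locally square integrable curvature, so the Bianchi identity supplies the last Einstein equation.

Finally, $\phi=q+\int_a^\rho\Phi$ satisfies $\phi_t=bu_1$, and $m_t=(N/W)\,b\rho u_1u_2$. By (A1), both are bounded and tend to zero as $\rho\to\infty$. By dominated convergence, $\phi$ keeps the limit zero and $M_\pm$ are constant.

**6. Continuation.** Suppose that on a finite interval $[0,T)$ the state $X$ stays in a compact subset of $\mathcal X$ and $\|u\|$ is bounded. Then (A5) bounds $\int_0^T|u(a)|^2$. By (A1), (A2) and (A4),

$$\sup|b_{yy}|^2+|\dot\beta|^2+|\dot j|^2\le C(1+\sup|u|^4)\le C(1+\|v\|^2).$$

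Estimate (A6) thus becomes linear in $\|v\|^2$:

$$\|v(t)\|^2\le C+C\int_0^t\big(1+|u(a)|^2\big)\|v\|^2 .$$

Gronwall's inequality bounds $\|u\|_Y$ on $[0,T)$, and step 4 extends the solution past $T$. ∎
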